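\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\CO{{\mathcal{O}}}
\def\OG{{\mathcal{O}G}}
\def\OH{{\mathcal{O}H}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\IBr{\mathrm{IBr}}
\def\Ind{\mathrm{Ind}}
\def\Irr{\mathrm{Irr}}
\def\Res{\mathrm{Res}}
\def\Tr{\mathrm{Tr}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\ten{\otimes}
\def\tenO{\otimes_{\mathcal{O}}}

\begin{document}

\title[Anchors and vertices]{Anchors and vertices of irreducible lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, K\"ulshammer and Linckelmann showed that an anchor of an
irreducible character $\chi$ of a finite group contains a vertex of every
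lattice affording $\chi$. We study whether this bound is attained. After a
ramified extension of the coefficient ring, it is attained for all
characters of $p$-solvable groups of $p$-length at most two, and for all
characters which are multiplicity free on a normal $p$-nilpotent subgroup.
In these cases the anchors are given by a rule involving only ordinary and
Brauer characters. In general it is not attained: for $p=3$ we construct a
character whose anchor is not a vertex of any lattice affording it, over
any extension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $\CO$ is a complete discrete valuation ring
whose field of fractions $K$ has characteristic $0$ and whose residue field
$k$ is algebraically closed of characteristic $p$. We assume that $K$
contains a primitive $|G|$-th root of unity for each finite group $G$ under
consideration. By an {\it extension of $\CO$} we mean the valuation ring
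$\CO'$ of a finite extension of $K$. For $\chi\in\Irr(G)$ we write $e_\chi$
for the associated central primitive idempotent of $KG$, and $\IBr(G|\chi)$
for the set of irreducible Brauer constituents of $\chi$.

Following Kessar, K\"ulshammer and Linckelmann \cite{KKL}, an {\it anchor}
of $\chi$ is a defect group of the $G$-algebra $\OG e_\chi$, that is, a
subgroup $P$ which is minimal subject to
$e_\chi\in\Tr_P^G((\OG e_\chi)^P)$. The anchors form a conjugacy class of
$p$-subgroups, and were first used by Barker \cite{Bar}. By
\cite[Theorem 1.2]{KKL}, an anchor contains $O_p(G)$ and a vertex of every
$\OG$-lattice affording $\chi$. It is natural to ask whether some lattice
affording $\chi$ has the anchor itself as a vertex. This is known if $G$ is
a $p$-group, by Plesken \cite{P}; if $\chi$ is irreducible modulo $p$ or has
height zero, by \cite[Theorem 1.3]{KKL}; if the defect groups are abelian,
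by Kn\"orr \cite{K}; and if $\chi$ is irreducible on a Sylow $p$-subgroup
and has a Brauer constituent of $p'$-degree, by
\cite[Proposition 5.4]{KKL}.

Our first result complements \cite[Theorem 1.2(b)]{KKL} by a lower bound
for the vertices of one well chosen lattice. It holds for all characters of
all finite groups.

\begin{thm} \label{omnibus}
Let $G$ be a finite group, $\chi\in\Irr(G)$, and let $P$ be an anchor of
$\chi$. There are an extension $\CO'$ of $\CO$, an $\CO'G$-lattice $L$
affording $\chi$ and a vertex $R\leq P$ of $L$ such that the following hold
for every normal subgroup $N$ of $G$.
\begin{enumerate}[\rm (a)]
\item $R$ contains a vertex of each simple $kG$-module with Brauer
character in $\IBr(G|\chi)$.
\item If $N$ is $p$-nilpotent, then $R\cap N=P\cap N$.
\item If $\Res^G_N(\chi)$ is multiplicity free, or if $G/N$ is $p$-solvable
of $p$-length at most $1$, then $RN=PN$.
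\item If $G/N$ is $p$-solvable and $R\leq N$, then $P\leq N$.
\end{enumerate}
\end{thm}

The proof rests on a criterion for the order of an induced character to be
an induced algebra.

\begin{defi}
An {\it inducing pair} for $\chi\in\Irr(G)$ is a pair $(H,\psi)$ with
$H\leq G$, $\psi\in\Irr(H)$ and $\Ind_H^G(\psi)=\chi$. We call the pair
{\it tight} if the Brauer characters $\Ind_H^G(\varphi)$, with
$\varphi\in\IBr(H|\psi)$, are irreducible and pairwise distinct. A tight
pair $(H,\psi)$ is {\it minimal} if no proper subgroup of $H$ occurs in a
tight pair for $\chi$.
\end{defi}

\begin{thm} \label{criterion}
Let $G$ be a finite group and let $(H,\psi)$ be an inducing pair for
$\chi\in\Irr(G)$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item The pair $(H,\psi)$ is tight.
\item We have $e_\psi e_\chi\in\OG e_\chi$.
\item For every extension $\CO'$ of $\CO$, every $\CO'G$-lattice affording
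$\chi$ is induced from an $\CO'H$-lattice affording $\psi$.
\end{enumerate}
If they hold, then $\OG e_\chi\cong\Ind_H^G(\OH e_\psi)$ as $G$-interior
algebras, and every anchor of $\psi$ is an anchor of $\chi$.
\end{thm}

This extends \cite[Proposition 5.5]{KKL}, which gives a sufficient condition
when $H$ is normal. The pair $(G,\chi)$ is tight, so minimal tight pairs
exist. In the following cases they determine the anchors, and the anchors
are vertices.

\begin{thm} \label{attained}
Let $G$ be a finite group, $\chi\in\Irr(G)$, and let $P$ be an anchor of
$\chi$. Suppose that one of the following holds.
\begin{enumerate}[\rm (i)]
\item $\Res^G_N(\chi)$ is multiplicity free for some normal $p$-nilpotent
subgroup $N$ of $G$.
\item $G$ is $p$-solvable, and $P$ lies in a normal subgroup $N$ of
$p$-length at most $2$.
\end{enumerate}
Then $P$ is a vertex of a lattice affording $\chi$ over some extension of
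$\CO$. Moreover, if $(H,\psi)$ is any minimal tight pair for $\chi$, then
$P$ is conjugate to a Sylow $p$-subgroup of $H$.
\end{thm}

Condition (ii) holds for all characters of $p$-solvable groups of $p$-length
at most $2$, and hence for all solvable groups of Fitting length at most
$4$. One would like to drop the hypotheses of Theorem \ref{attained}
altogether. This is impossible, and an anchor need not even be minimal among
the subgroups which contain a vertex of every lattice.

\begin{thm} \label{counter}
Let $p=3$.
\begin{enumerate}[\rm (a)]
\item There are a finite group $G$ and $\chi\in\Irr(G)$ of degree $4032$
whose anchor $P$ has two subgroups $P_1$, $P_2$ of index $3$, not conjugate
in $G$, with the following properties. Every lattice affording $\chi$, over
any extension of $\CO$, has a vertex contained in $P_1$ or in $P_2$. Over a
suitable extension, both $P_1$ and $P_2$ occur as vertices of such lattices.
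\item There are a finite group $G'$ and $\chi'\in\Irr(G')$ such that one
subgroup of index $3$ in an anchor of $\chi'$ contains a vertex of every
lattice affording $\chi'$, over any extension of $\CO$.
\end{enumerate}
\end{thm}

Thus the vertices of the lattices affording an irreducible character need
not have a largest member up to conjugacy. The same example shows that
Theorem \ref{omnibus}(d) fails if $G/N$ is allowed to be $\GL_3(2)$. We do
not know whether anchors are always vertices in $p$-solvable groups of
arbitrary $p$-length, and we have no counterexample for $p\neq3$.

Section \ref{OrderSection} treats the orders of induced characters. In
Section \ref{RamifiedSection} we construct the lattice $L$ and prove Theorem
\ref{criterion}. Section \ref{PrimitiveSection} is about the vertices of
lattices which are not induced. The theorems \ref{omnibus} and
\ref{attained} are proved in Section \ref{ProofSection}, and Theorem
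\ref{counter} in Section \ref{ExampleSection}. Background on $G$-algebras can
be found in \cite{T}. Results from \cite{KKL} are numbered as in its arXiv
version.

\begin{rem}
Let $A$ be a $G$-algebra which is an $\CO$-order with $A^G=\CO\cdot1$. For
any extension $\CO'$ and any $H\leq G$ we have
$(\CO'\tenO A)^H=\CO'\tenO A^H$. Hence $A$ and $\CO'\tenO A$ have the same
defect groups. In particular, extending scalars changes neither the anchors
of $\chi$ nor the vertices of a given lattice affording $\chi$. It does,
however, produce new lattices.
\end{rem}

\section{Orders of induced characters} \label{OrderSection}

We write $\pi$ for a generator of $J(\CO)$ and $\bar L=L/\pi L$ for a lattice
$L$. Let $V$ be a $KG$-module affording $\chi\in\Irr(G)$. We identify
$\Lambda=\OG e_\chi$ with its image in $\End_K(V)$, and regard the lattices
affording $\chi$ as $G$-stable full lattices in $V$.

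Let $(H,\psi)$ be an inducing pair for $\chi$, and let $e$ be the image of
$e_\psi$ in $\End_K(V)$. By Frobenius reciprocity, $\psi$ occurs exactly once
in $\Res^G_H(\chi)$. Hence $V=\bigoplus_{g\in G/H}geV$, and the projections
of this decomposition are the conjugates $geg^{-1}$. A lattice $L\subseteq V$
is therefore induced from an $\OH$-lattice affording $\psi$ if and only if
$eL\subseteq L$.

Set $\Gamma=\OH e\cong\OH e_\psi$. The $\CO$-algebra generated by $\Lambda$
and $e$ is
$$\tilde\Lambda=\bigoplus_{g,h\in G/H}g\Gamma h^{-1}\cong\Ind_H^G(\Gamma),$$
a full matrix algebra over $\Gamma$. Set $A=k\tenO\tilde\Lambda$. The functor
$M\mapsto eM$ is a Morita equivalence from $A$ to $k\tenO\Gamma$, and each
$A$-module $M$ is isomorphic to $\Ind_H^G(eM)$ as a $kG$-module. The Brauer
characters of the simple $k\tenO\Gamma$-modules are the members of
$\IBr(H|\psi)$. Consequently $(H,\psi)$ is tight if and only if
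\begin{equation} \label{simples}
\begin{array}{c}
\text{the simple $A$-modules remain simple and pairwise}\\
\text{non-isomorphic as $kG$-modules.}
\end{array}
\end{equation}

\begin{pro} \label{tightorder}
The pair $(H,\psi)$ is tight if and only if $\Lambda=\tilde\Lambda$. In that
case every anchor of $\psi$ is an anchor of $\chi$.
\end{pro}

\begin{proof}
If $\Lambda=\tilde\Lambda$, then $A$ is a quotient of $kG$, and
\eqref{simples} holds. Conversely, assume \eqref{simples}. For finitely
generated $A$-modules $M$, $M'$, adjunction gives
$$\Hom_{kG}(M,M')\cong\Hom_{kH}(eM,eM')\oplus\Hom_{kH}(eM,(1-e)M').$$
If $M$ and $M'$ are simple, then the first two spaces have the same
dimension, so the third is zero. By induction on the lengths of $M$ and
$M'$, the third space is always zero. Thus every $kG$-homomorphism $M\to M'$
sends $geM$ into $geM'$ for all $g\in G$. It therefore commutes with $e$ and
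is $A$-linear.

It follows that every $kG$-submodule $M_1$ of $M$ is an $A$-submodule.
Indeed, suppose that $M_1\neq0$ and let $M_0$ be a simple $kG$-submodule of
$M_1$. By \eqref{simples} and the Jordan--H\"older theorem, $M_0$ is the
image of a $kG$-homomorphism from a simple $A$-module to $M$. Hence $M_0$ is
an $A$-submodule, and we may apply induction to $M_1/M_0\subseteq M/M_0$.
Taking $M=A$, we see that the image of $kG$ in $A$ is a left ideal
containing $1$. Nakayama's lemma yields $\Lambda=\tilde\Lambda$.

Suppose now that $\Lambda=\tilde\Lambda$, so that $e\Lambda e=\Gamma$. If
$e=\Tr_D^H(d)$ with $d\in\Gamma^D$, then $1=\Tr_D^G(d)$. Thus an anchor of
$\psi$ contains an anchor $P$ of $\chi$. Write $1=\Tr_P^G(a)$ with
$a\in\Lambda^P$. The Mackey formula gives
$$e=\sum_{g\in H\backslash G/P}\Tr^H_{H\cap{}^gP}(e\cdot{}^ga\cdot e).$$
Since $\Gamma^H=\CO e$ is local, one of the summands is invertible in
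$\Gamma^H$. Hence some $H\cap{}^gP$ contains an anchor of $\psi$. Comparing
orders completes the proof.
\end{proof}

\section{Lattices over ramified extensions} \label{RamifiedSection}

It is well known that a lattice with semisimple reduction exists over a
suitable extension of $\CO$; see \cite[\S I.18]{F}, or \cite[Lemma 5]{E} for
the construction in part (i) of the next lemma. We use the same construction
to destroy decompositions of a lattice as an induced module. The idea of
doing so by passing to a sublattice goes back to Plesken \cite{P}; see also
\cite[Proposition 5.2]{KKL}.

\begin{lem} \label{perturb}
Let $L\subseteq V$ be an $\OG$-lattice affording $\chi$, and let $M$ be a
submodule of $\bar L$. Set $\CO'=\CO[\pi']$, where $\pi'^2=\pi$, and let
$L_M$ be the inverse image of $M$ under the canonical map
$\CO'\tenO L\to\bar L$. The following hold.

(i) $L_M/\pi'L_M\cong M\oplus\bar L/M$.

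(ii) If $a\in\End_K(V)$ stabilises $L_M$, then $a$ stabilises $L$, and the
induced map on $\bar L$ stabilises $M$.
\end{lem}

\begin{proof}
Choose a basis $x_1,\dots,x_n$ of $L$ such that $x_1,\dots,x_m$ lift a basis
of $M$. Then $x_1,\dots,x_m,\pi'x_{m+1},\dots,\pi'x_n$ is a basis of $L_M$.
The matrices of $a\in\End_K(V)$ in these two bases have the form
$$\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a_{11}&\pi'a_{12}\\\pi'^{-1}a_{21}&a_{22}\end{pmatrix}.$$
The $a_{ij}$ have entries in $K$. So the second matrix has entries in $\CO'$
if and only if the first has entries in $\CO$ and $\pi$ divides $a_{21}$.
This proves (ii). In that case both off-diagonal blocks of the second matrix
are divisible by $\pi'$. Applied to the elements of $G$, this proves (i).
\end{proof}

\begin{pro} \label{generic}
Let $G$ be a finite group and $\chi\in\Irr(G)$. Over some extension of $\CO$
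there is a lattice $L$ affording $\chi$ such that $\bar L$ is semisimple,
and such that every inducing pair $(H,\psi)$ with $e_\psi L\subseteq L$ is
tight.
\end{pro}

\begin{proof}
There are finitely many inducing pairs for $\chi$. For a lattice $L$
affording $\chi$ over some extension, let $\mathcal{I}(L)$ be the set of
those pairs which satisfy $e_\psi L\subseteq L$. Choose the extension and $L$
so that $|\mathcal{I}(L)|$ is minimal and, subject to this, the number of
summands in a decomposition of $\bar L$ into indecomposable modules is
maximal. For every submodule $M$ of $\bar L$, Lemma \ref{perturb}(ii) gives
$\mathcal{I}(L_M)\subseteq\mathcal{I}(L)$, and so equality holds.

Suppose that $\bar L$ has an indecomposable summand which is not simple, and
let $M$ be a proper nonzero submodule of that summand. Then
$M\oplus\bar L/M$ has more indecomposable summands than $\bar L$. By Lemma
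\ref{perturb}(i), this contradicts the choice of $L$. Thus $\bar L$ is
semisimple.

Let $(H,\psi)\in\mathcal{I}(L)$, and define $A$ as in Section
\ref{OrderSection}. Since $(H,\psi)\in\mathcal{I}(L_M)$ for all $M$, Lemma
\ref{perturb}(ii) shows that every $kG$-submodule of $\bar L$ is an
$A$-submodule. Hence $\bar L$ is a direct sum of $A$-modules which are simple
over $kG$. Every simple $A$-module occurs among them, because $e_\psi L$
affords $\psi$. If two of the summands are isomorphic over $kG$, then the
graph of an isomorphism is a $kG$-submodule of $\bar L$, hence an
$A$-submodule. So they are isomorphic over $A$. This proves \eqref{simples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Condition (b) says that $\Lambda=\tilde\Lambda$. So Proposition
\ref{tightorder} gives the equivalence of (a) and (b), as well as the last
statement. If (b) holds, then $e_\psi$ stabilises every lattice affording
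$\chi$, whence (c). If (c) holds, then (a) follows by considering the lattice
of Proposition \ref{generic}.
\end{proof}

\section{Primitive lattices} \label{PrimitiveSection}

We call an $\OG$-lattice {\it primitive} if it is not induced from a proper
subgroup. In this section $L$ is a primitive lattice affording
$\chi\in\Irr(G)$, the group $R$ is a vertex of $L$, and $N$ is a normal
subgroup of $G$. The first lemma is a variant of the simplicity of
multiplicity modules of irreducible lattices, which originates in Kn\"orr's
work \cite{K}; compare \cite[\S 3]{KKL}.

\begin{lem} \label{normalproj}
Suppose that $R\leq N$. The following hold.

(i) $\Res^G_N(L)$ is a direct sum of copies of one indecomposable lattice.

(ii) $O_p(G/N)=1$.

(iii) If $G/N$ is $p$-solvable, then it is a $p'$-group.
\end{lem}

\begin{proof}
Set $E=\End_{\CO N}(L)$ and $E_0=E/J(E)$. Let $N\leq I\leq G$. By Higman's
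criterion, $1=\Tr_N^I(a)$ for some $a\in E$. Every $x\in E_0^I$ is then equal
to $\Tr_N^I(ax)$, and so the map $E^I\to E_0^I$ is surjective. Since
$E^G=\CO$, we get $E_0^G=k$. In particular, $G$ permutes the central
primitive idempotents of $E_0$ transitively.

Let $I$ be the stabiliser of one of these idempotents, and lift it to an
idempotent $f\in E^I$. The conjugates ${}^gf$, for $g\in G/I$, lift an
orthogonal decomposition of $1$ in $E_0$. So their sum is invertible. Their
ranks add up to the rank of $L$, because each is conjugate in $E$ to the
corresponding member of an orthogonal lift. Hence
$L=\bigoplus_{g\in G/I}gfL$. As $L$ is primitive, $I=G$. Thus
$E_0\cong\End_k(W)$ for some $k$-space $W$, which proves (i).

Set $D=O_p(G/N)$. The action of $D$ on $\End_k(W)$ lifts to a unique
homomorphism $\rho:D\to\GL(W)$. By uniqueness, $\sigma=\sum_{d\in D}\rho(d)$
lies in $E_0^G=k$. The identity of $W$ lies in the image of $\Tr_1^D$, so $W$
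is a free $kD$-module and $\sigma\neq0$. Since $\sigma^2=|D|\sigma$, the
order of $D$ is nonzero in $k$. This proves (ii). For (iii), apply (ii) to
the inverse image in $G$ of $O_{p'}(G/N)$.
\end{proof}

\begin{pro} \label{top}
If $\Res^G_N(\chi)$ is multiplicity free, or if $G/N$ is $p$-solvable of
$p$-length at most $1$, then $|G:RN|$ is prime to $p$.
\end{pro}

\begin{proof}
In the first case $E=\End_{\CO N}(L)$ is commutative. Since $E^G=\CO$, the
group $G$ permutes its primitive idempotents transitively. As $L$ is
primitive, $E$ is local, and $G$ acts trivially on $E/J(E)=k$. We have
$1=\Tr_{RN}^G(a)$ for some $a\in E^{RN}$. Reducing modulo $J(E)$ shows that
$|G:RN|$ is nonzero in $k$.

In the second case there are normal subgroups $N\leq N_1\leq N_2$ of $G$ such
that $N_1/N$ and $G/N_2$ are $p'$-groups and $N_2/N_1$ is a $p$-group. Then
$R\leq N_2$, and it suffices to show that $RN_1=N_2$. By Lemma
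\ref{normalproj}(i), $\Res^G_{N_2}(L)$ is a direct sum of copies of a
$G$-stable indecomposable lattice $L_1$. The vertices of $L_1$ are vertices
of $L$, and they are permuted by $G$. So all $G$-conjugates of $R$ are
conjugate in $N_2$. The normal closure $N_3$ of $RN_1$ in $N_2$ is therefore
normal in $G$. Lemma \ref{normalproj}(ii), applied to $N_3$, gives
$N_3=N_2$. A proper subgroup of the $p$-group $N_2/N_1$ has proper normal
closure, and hence $RN_1=N_2$.
\end{proof}

\begin{pro} \label{bottom}
If $\bar L$ is semisimple and $N$ is $p$-nilpotent, then $R\cap N$ is a
Sylow $p$-subgroup of $N$.
\end{pro}

\begin{proof}
Set $N_0=O_{p'}(N)$. The central primitive idempotents of $KN_0$ lie in
$\OG$, and $L$ is primitive. Hence $\Res^G_{N_0}(\chi)$ is a multiple of one
$G$-stable irreducible character. By Clifford's theorem, $\Res^G_N(\bar L)$
is semisimple; let $M$ be a simple summand. Since $N/N_0$ is a $p$-group, $M$
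remains simple over $N_0$ by Green's theorem \cite[Theorem 8.11]{N}. Thus
$\dim_k(M)$ is prime to $p$, and the vertices of $M$ are the Sylow
$p$-subgroups of $N$. On the other hand, $\bar L$ is relatively
$R$-projective. By the Mackey formula, $M$ is relatively
$(N\cap{}^gR)$-projective for some $g\in G$. The result follows.
\end{proof}

\section{Proofs of the theorems \ref{omnibus} and \ref{attained}}
\label{ProofSection}

Let $(H,\psi)$ be an inducing pair for $\chi$ and $N$ a normal subgroup of
$G$. By the Mackey formula, $\Res^G_N(\chi)$ contains
$\Ind_{H\cap N}^N\Res^H_{H\cap N}(\psi)$. So if $\chi$ is multiplicity free
on $N$, then $\psi$ is multiplicity free on $H\cap N$. Note also that if
$L_0$ affords $\psi$, then its vertices are vertices of $\Ind_H^G(L_0)$.

\begin{proof}[Proof of Theorem \ref{omnibus}]
Let $L$ be as in Proposition \ref{generic}. Write $L\cong\Ind_H^G(L_0)$ with
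$H$ as small as possible, and let $\psi$ be the character of $L_0$. Then
$L_0$ is primitive and $(H,\psi)$ is tight. By Proposition \ref{tightorder},
the algebra $A$ is a quotient of $kG$. So $\bar L$ is a semisimple
$A$-module, and $\bar L_0\cong e\bar L$ is a semisimple $kH$-module.

Let $R$ be a vertex of $L_0$, and hence of $L$. It lies in an anchor of
$\psi$, which is an anchor of $\chi$. After conjugating, we may therefore
assume that $R\leq P\leq H$.

Each simple module in (a) is a direct summand of the relatively
$R$-projective module $\bar L$, which proves (a). In (b), Proposition
\ref{bottom} shows that $R\cap N$ is a Sylow $p$-subgroup of $H\cap N$, so it
equals $P\cap N$. In (c), Proposition \ref{top} shows that the image of $R$
in $H/(H\cap N)$ is a Sylow $p$-subgroup, so it equals the image of $P$. In
(d), Lemma \ref{normalproj}(iii) shows that $H/(H\cap N)$ is a $p'$-group,
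and so $P\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attained}]
Let $(H,\psi)$ be a minimal tight pair for $\chi$. A tight pair for $\psi$ is
also a tight pair for $\chi$, so $(H,\psi)$ is the only tight pair for
$\psi$. Proposition \ref{generic} therefore provides, over some extension, a
primitive lattice $L_0$ affording $\psi$ with semisimple reduction. Let $R$
be a vertex of $L_0$. We claim that $R$ is a Sylow $p$-subgroup of $H$.

In case (i) this follows from Propositions \ref{top} and \ref{bottom},
applied to $H\cap N$. In case (ii), $R$ lies in an anchor of $\chi$, and
hence in $N$. By Lemma \ref{normalproj}(iii), $H/(H\cap N)$ is a $p'$-group,
so $H$ has $p$-length at most $2$. The claim now follows from Propositions
\ref{top} and \ref{bottom}, applied to $O_{p',p}(H)$.

Since $R$ lies in an anchor of $\psi$, it is itself an anchor of $\psi$. By
Theorem \ref{criterion} it is an anchor of $\chi$. It is also a vertex of
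$\Ind_H^G(L_0)$.
\end{proof}

\begin{exa}
The example of Isaacs and Navarro in \cite[Example 6.5]{KKL} is a character
$\chi=\Ind_N^G(\theta)$ of degree $25$ of
$G=(5^{1+2}\rtimes Q_8)\wr C_5$, where $N$ is the base group and $p=5$. It is
shown there that the anchors of $\chi$ lie in $N$. Distinct conjugates of
$\theta$ have no Brauer constituent in common, so $(N,\theta)$ is tight.
Since $\theta$ has a linear Brauer constituent, Theorems \ref{omnibus}(a) and
\ref{criterion} show that the anchor of $\chi$ is the Sylow $5$-subgroup of
$N$.
\end{exa}

\section{An anchor which is not a vertex} \label{ExampleSection}

In this section $p=3$. We construct a $KG$-module $V$ together with two
$G$-stable orders $E_1$, $E_2$ in $\End_K(V)$. Every $G$-lattice in $V$ will
be stable under one of them, and this bounds its vertices. The anchor will be
governed by the intersection of their reductions, which consists of scalars.

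Let $F=\mathbb{F}_2^3$ and $S=\GL(F)\cong\mathrm{PSL}_2(7)$. For a subspace
$U$ of $F$ write $U^\#=U\setminus\{0\}$. For a plane $U$, let $f_U$ be the
linear form with kernel $U$, let $S_U\cong\mathfrak{S}_4$ be the stabiliser
of $U$ in $S$, and let $N_U$ be its pointwise stabiliser. Then $N_U$ is the
Klein four group consisting of the maps $n_v:x\mapsto x+f_U(x)v$, for
$v\in U$. We write $b$ for the nonzero alternating form
$N_U\times N_U\to\mathbb{F}_2$. The seven groups $N_U$ generate $S$.

Let $W$ be an $\CO S$-lattice affording an irreducible character of degree
$3$. This character has defect zero, so $W$ is projective and $\bar W$ is
simple. Its restriction to $N_U$ is the sum of the three nontrivial linear
characters, and these are permuted transitively by $S_U$.

Let $Y$ be the group of all functions $F^\#\times F^\#\to\mathbb{F}_2$, with
the natural action of $S\times S$. Let $Y_1$ be the subgroup of functions
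vanishing on the diagonal. For $u\in S$ and a subspace $U$ of dimension $2$
or $3$, define a linear character of $Y$ by
$$\varphi_{u,U}(y)=(-1)^{\sum_{w\in U^\#}y(uw,w)}.$$
The element $(g,h)\in S\times S$ sends $\varphi_{u,U}$ to
$\varphi_{guh^{-1},hU}$. The characters $\varphi_{u,F}$ are pairwise
distinct. If $U$ is a plane, then $\varphi_{u,U}=\varphi_{u',U'}$ if and only
if $U'=U$ and $u'\in uN_U$. For $H\leq S$ we write $\Delta H$ for the
diagonal copy of $H$ in $S\times S$.

\begin{lem} \label{extension}
There is an extension $1\to Y\to X\to S\times S\to1$ with the following
properties.

(i) If $X_\Delta$ is the inverse image of $\Delta S$, then $X_\Delta/Y_1$
splits over $Y/Y_1$.

(ii) If $U$ is a plane and $x,x'\in X$ have images $(n_1,n_2)$, $(n_1',n_2')$
in $N_U\times N_U$, then
$\varphi_{1,U}([x,x'])=(-1)^{b(n_1n_2,\,n_1'n_2')}$.
\end{lem}

\begin{proof}
For $w\in F^\#$, let $B_w$ be its stabiliser in $S$. Let
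$\varepsilon_w\in H^1(B_w,\mathbb{F}_2)$ be the sign of the action on the
three nonzero vectors of $F/\langle w\rangle$. Let $s$ denote the class in
$H^2(S,\mathbb{F}_2)$ of the double cover $\SL_2(7)$, and also its
restrictions to subgroups. Set
$$c_w=s\times1+1\times s+\varepsilon_w\times\varepsilon_w
+1\times\varepsilon_w^2\ \in\ H^2(B_w\times B_w,\mathbb{F}_2).$$
These classes are conjugate under $\Delta S$. By Shapiro's lemma, restriction
to $B_w\times B_w$ followed by evaluation at $(w,w)$ is an isomorphism
$H^2(S\times S,Y)\to H^2(B_w\times B_w,\mathbb{F}_2)$. Let $X$ be an
extension whose class corresponds to $c_w$ for one, and hence for every, $w$.
The restriction of $c_w$ to $\Delta B_w$ is $2s+2\varepsilon_w^2=0$. So (i)
follows from Shapiro's lemma for the $\Delta S$-module $Y/Y_1$.

For $w\in U^\#$, the value of $[x,x']\in Y$ at $(w,w)$ is the commutator
pairing of the central extension with class $c_w$. This pairing is additive
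in the class. The inverse image of $N_U$ in $\SL_2(7)$ is a quaternion group,
so the pairing of $s$ on $N_U$ is $b$. The pairing of $\varepsilon_w^2$ is
zero. Hence the value in question is
$$b(n_1,n_1')+b(n_2,n_2')+\varepsilon_w(n_1)\varepsilon_w(n_2')
+\varepsilon_w(n_1')\varepsilon_w(n_2).$$
For $n\in N_U$ we have $\varepsilon_w(n)=b(n_w,n)$. It follows that
$\sum_{w\in U^\#}\varepsilon_w(n)\varepsilon_w(n')=b(n,n')$ for
$n,n'\in N_U$. Summing the displayed expression over the three vectors
$w\in U^\#$ gives (ii).
\end{proof}

We can now define $G$ and $\chi$. For a plane $U$ we have
$$\varphi_{1,U}\varphi_{1,F}^{-1}(y)=(-1)^{\sum_{w\in F^\#}f_U(w)y(w,w)}.$$
Hence these seven characters and the trivial character form a group. Their
common kernel $Y_0$ has index $8$ in $Y$, contains $Y_1$, and is
$\Delta S$-stable. Using Lemma \ref{extension}(i), identify $X_\Delta/Y_1$
with $(Y/Y_1)\rtimes\Delta S$. Let $T$ be the inverse image in $X_\Delta$ of
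$(Y_0/Y_1)\rtimes\Delta S$. Let $\nu$ be the linear character of $T$ which
agrees with $\varphi_{1,F}$ on $Y_0$ and is trivial on the complement
$\Delta S$. The monomial $\CO X$-lattice $Z=\Ind_T^X(\nu)$ has a basis
indexed by $\Xi=X/T$, a set of size $8\cdot168=1344$.

If $x\in X$ has image $(g,h)$, we say that $xT$ lies over $gh^{-1}\in S$. Let
$Z_u$ be the span of the eight basis vectors lying over $u$. Then
$xZ_u=Z_{guh^{-1}}$. As a $Y$-module, $Z_1$ is induced from $Y_0$, and it
follows that
$$Z_u=\bigoplus_UZ_{u,U},$$
where $U$ runs over $F$ and the seven planes, and $Z_{u,U}$ is a line on
which $Y$ acts by $\varphi_{u,U}$. Each $Z_{u,U}$ is spanned by a vector
whose eight coordinates are $\pm1$.

Let $Q\cong(C_3)^{1344}$ be the group of diagonal transformations of $Z$
whose entries are cube roots of unity. Set
$$G=Q\rtimes X,\qquad L_0=Z\tenO W,\qquad V=K\tenO L_0,$$
where $G$ acts on $W$ through the first factor of $G/QY=S\times S$. The
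eigenspaces of $Q$ on $V$ are indexed by $\Xi$. They are permuted
transitively by $G$, and each is irreducible under its stabiliser. Thus $V$
affords an irreducible character $\chi$ of degree $4032$. For $i=1,2$, let
$M_i$ be the kernel of the map from $G$ to the $i$-th factor $S$.

Set $D=\End_{\CO Q}(L_0)=\prod_{\xi\in\Xi}\End_\CO(W)$. For
$a\in\End_\CO(W)$, define $\iota_1(a),\iota_2(a)\in D$ by letting them act on
$Z_u\ten W$ as $1\ten a$ and $1\ten uau^{-1}$, respectively. Let $E_i$ be the
image of $\iota_i$. If $x\in G$ has image $(g_1,g_2)$ in $S\times S$, then
\begin{equation} \label{equivariant}
x\,\iota_i(a)\,x^{-1}=\iota_i(g_iag_i^{-1})\qquad(i=1,2).
\end{equation}
Let $\theta$ be the map which acts on $Z_u\ten W$ as $1\ten u$. It is an
isomorphism onto $L_0$ from the lattice $Z\ten W$ in which $G$ acts on $W$
through the second factor, and it carries $1\ten a$ to $\iota_2(a)$.

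Fix a plane $U$, and write $N=N_U$ and $\varphi=\varphi_{1,U}$. The
$\varphi$-eigenspaces of $Y$ in $Z$ and $L_0$ are
$Z_\varphi=\bigoplus_{n\in N}Z_{n,U}$ and $L_\varphi=Z_\varphi\ten W$. The
stabiliser $X_\varphi$ of $\varphi$ in $X$ is the inverse image of
$(N\times1)\Delta S_U$. It acts $2$-transitively on the four lines $Z_{n,U}$.

\begin{lem} \label{local}
We have $L_\varphi=A_1\oplus A_2$, where $A_1$ and $A_2$ afford distinct
irreducible characters of $X_\varphi$ of degree $6$ and defect zero. The
numbering can be chosen so that the following holds for every family
$(a_n)\in\prod_{n\in N}\End_k(\bar W)$, acting diagonally on
$\bar L_\varphi$. The family stabilises $\bar A_1$ if and only if $a_n$ is
independent of $n$, and it stabilises $\bar A_2$ if and only if
$n^{-1}a_nn$ is independent of $n$.
\end{lem}

\begin{proof}
Let $C$ and $C_1$ be the inverse images in $X_\varphi$ of $N\times N$ and
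$\Delta N$. By Lemma \ref{extension}(ii), the actions of $C_1$ and $C$ on
$Z_\varphi$ commute. The group $C_1$ stabilises $Z_{1,U}$, and $C$ permutes
the four lines transitively. So $C_1$ acts on $Z_\varphi$ by scalars. Lifts
of two generators of $N\times1$ anticommute on $Z_\varphi$ and have scalar
squares. Hence, both over $K$ and over $k$, the restriction of $Z_\varphi$ to
$C$ is the sum of two copies of a simple module $\rho$ of dimension $2$.

By Clifford theory, the submodules of $\bar Z_\varphi$ correspond to the
invariant subspaces of a $2$-dimensional projective representation of
$X_\varphi/C\cong\mathfrak{S}_3$ over $k$. We have
$H^2(\mathfrak{S}_3,k^\times)=1$, and the simple $k\mathfrak{S}_3$-modules
have dimension $1$. So $\bar Z_\varphi$ has a submodule $Z'$ of dimension
$2$. Consequently
$$B_1=Z'\ten\bar W\qquad\text{and}\qquad B_2=\theta(Z'\ten\bar W)$$
are $kX_\varphi$-submodules of $\bar L_\varphi$ of dimension $6$, and $B_i$ is
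stable under $E_i$.

The simple constituents of $K\ten L_\varphi$ as a $C$-module are the three
modules $\rho\ten\lambda$, where $\lambda$ is a nontrivial character of the
first factor $N$. They are distinguished by their restrictions to $C_1$, and
they are permuted transitively by $X_\varphi$. Hence each simple constituent
of the $KX_\varphi$-module $K\ten L_\varphi$ has dimension $6$ or $12$. It has
defect zero, because $|X_\varphi|_3=3$. Since $\bar L_\varphi$ is not simple,
there are two constituents, both of dimension $6$.

To see that they are distinct, note that $K\ten L_\varphi$ is induced from
the module $K\ten Z_{1,U}\ten W$ for the inverse image of $\Delta S_U$. This
subgroup has two double cosets in $X_\varphi$. In Mackey's formula for the
dimension of $\End_{KX_\varphi}(K\ten L_\varphi)$, the trivial double coset
contributes $1$. The other contributes the intertwining number of
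$Z_{1,U}\ten W$ and $Z_{n,U}\ten W$, for some $n\neq1$, over the inverse
image of $\Delta C_{S_U}(n)$. The group $C_{S_U}(n)$ is dihedral of order
$8$ and acts faithfully on $W$. So over $K$ each of these two modules is the
sum of simple modules of dimensions $1$ and $2$, and the contribution is at
most $2$. The endomorphism algebra thus has dimension at most $3$, and the two
constituents are not isomorphic.

As the constituents have defect zero, we obtain $L_\varphi=A_1\oplus A_2$,
and $\bar A_1$, $\bar A_2$ are the only proper nonzero submodules of
$\bar L_\varphi$. It remains to find the stabiliser $D_i$ of $B_i$ in
$\prod_{n\in N}\End_k(\bar W)$. This subalgebra is $X_\varphi$-stable and
contains the image of $E_i$, which is a full matrix algebra. Hence $D_i$ is
the tensor product of this image and an $X_\varphi$-stable unital subalgebra
of the centre $k^N$. By $2$-transitivity, that subalgebra is $k$ or $k^N$. In
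the second case $B_i$ would be the direct sum of four subspaces of equal
dimension, which is impossible. So $D_i$ is the image of $E_i$. The group $N$
does not act on $\bar W$ by scalars, and so $D_1\neq D_2$. Therefore
$B_1\neq B_2$, and we may choose the numbering so that $B_i=\bar A_i$.
\end{proof}

Set $L^{(0)}=\bigoplus_{u\in S}Z_{u,F}\ten W$, and for $i=1,2$ let
$L^{(i)}\cong\Ind_{X_\varphi}^X(A_i)$ be the $\CO X$-lattice generated by
$A_i$. Then
$$L_0=L^{(0)}\oplus L^{(1)}\oplus L^{(2)}.$$
By the Clifford correspondence, the summands afford three distinct
irreducible characters of $X$, of degrees $168\cdot3$, $294\cdot6$ and
$294\cdot6$. Since $|X|_3=9$, all three have defect zero. Let
$f_0,f_1,f_2\in\CO X$ be the corresponding block idempotents. An endomorphism
of $L_0$ or $\bar L_0$ which commutes with $Y$ also commutes with $f_0$,
because $f_0$ acts as the projection onto a sum of eigenspaces of $Y$.

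\begin{lem} \label{global}
Let $a=(a_\xi)\in\bar D$, and suppose that $a$ stabilises $\bar L^{(0)}$.
Then $a$ commutes with $Y$. Moreover, for $i=1,2$, it stabilises
$\bar L^{(i)}$ if and only if $a\in\bar E_i$. Finally,
$\bar E_1\cap\bar E_2=k$.
\end{lem}

\begin{proof}
The element $a$ stabilises
$\bar L^{(0)}\cap(\bar Z_u\ten\bar W)=\bar Z_{u,F}\ten\bar W$, and a generator
of $\bar Z_{u,F}$ has eight nonzero coordinates. So $a_\xi$ takes the same
value $a_u$ for all $\xi$ lying over $u$, and $a$ commutes with $Y$.

Thus $a$ stabilises $\bar L^{(i)}$ if and only if it stabilises every
$X$-conjugate of $\bar A_i$. We apply Lemma \ref{local} and transport it by
$X$, using \eqref{equivariant}. The condition becomes that $a_u$ (if $i=1$)
or $u^{-1}a_uu$ (if $i=2$) is constant on each left coset of each of the
seven groups $N_U$. These groups generate $S$, so this says that
$a\in\bar E_i$. If $a$ lies in both $\bar E_1$ and $\bar E_2$, then $a_u$ is
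constant and commutes with $S$, and so it is a scalar.
\end{proof}

\begin{pro} \label{sylowanchor}
The anchors of $\chi$ are the Sylow $3$-subgroups of $G$.
\end{pro}

\begin{proof}
Let $P$ be an anchor, and write $1=\Tr_P^G(a)$ with $a\in\Lambda^P$. We have
$Q\leq P$ by \cite[Theorem 1.2(c)]{KKL}, so $a\in D$. Since $Q$ acts trivially
on $\bar L_0$, the algebra $\Lambda$ acts on $\bar L_0$ through the image of
$kX$. Hence $a$ stabilises all three submodules $\bar L^{(i)}$. By Lemma
\ref{global}, it acts on $\bar L_0$ as a scalar $\bar a$. Then
$1=|G:P|\bar a$ in $k$, and $|G:P|$ is prime to $3$.
\end{proof}

The next two propositions hold for every choice of $\CO$, and therefore also
for its extensions. Let $v$ be the valuation of $K$ with $v(\pi)=1$, and let
$\zeta$ be a primitive cube root of unity.

\begin{pro} \label{alllattices}
Every $\OG$-lattice $L\subseteq V$ affording $\chi$ has the form
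$$L=\pi^{t_0}L^{(0)}\oplus\pi^{t_1}L^{(1)}\oplus\pi^{t_2}L^{(2)}$$
with integers $t_i$. If $t_1\leq t_2$, then $L$ is relatively
$M_1$-projective. If $t_2\leq t_1$, then $L$ is relatively $M_2$-projective.
\end{pro}

\begin{proof}
The first statement holds because $f_i\in\CO X$ and
$\CO Xf_i\cong\End_\CO(L^{(i)})$.

Let $j\in D$ be the projection onto $Z_1\ten W$. It commutes with $Y$, and
its reduction lies in neither $\bar E_1$ nor $\bar E_2$. By Lemma
\ref{global}, both $f_2jf_1$ and $f_1jf_2$ are nonzero on $\bar L_0$. Now
$(\zeta-1)j=q-1$ for some $q\in Q$, so $(\zeta-1)j$ stabilises $L$. This
gives
\begin{equation} \label{spread}
|t_1-t_2|\leq v(\zeta-1)\leq v(3).
\end{equation}

Let $\CO_0\subseteq\CO$ be generated over $\mathbb{Z}_3$ by a primitive root
of unity of order $|X|_{3'}$. This ring is unramified over $\mathbb{Z}_3$. The
lattices $Z$ and $W$, the maps $\iota_i$ and the idempotents $f_i$ are all
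defined over $\CO_0$; for $W$ and the $f_i$ this holds because the characters
concerned have defect zero. By Lemma \ref{global}, the map $f_2af_1$ is zero
on $\bar L_0$ for all $a\in E_1$. If $a$ is defined over $\CO_0$, this means
that $f_2af_1$ is divisible by $3$. Hence $f_2E_1f_1\subseteq3\,\End_\CO(L_0)$,
and in the same way $f_1E_2f_2\subseteq3\,\End_\CO(L_0)$.

Suppose that $t_1\leq t_2$, and let $a\in E_1$. Then $a$ commutes with $f_0$,
and each $f_iaf_i$ stabilises $L$. Using \eqref{spread} in the second line, we
get
\begin{align*}
f_1af_2L&\subseteq\pi^{t_2}L^{(1)}\subseteq\pi^{t_1}L^{(1)},\\
f_2af_1L&\subseteq3\pi^{t_1}L^{(2)}\subseteq\pi^{t_2}L^{(2)}.
\end{align*}
Thus $E_1\subseteq\End_\CO(L)$. Since $W$ is projective, there is
$a\in\End_\CO(W)$ with $\Tr_1^S(a)=1$. By \eqref{equivariant}, $\iota_1(a)$ is
fixed by $M_1$ and $\Tr_{M_1}^G(\iota_1(a))=1$. So $L$ is relatively
$M_1$-projective. If $t_2\leq t_1$, the same argument applies with $E_2$ in
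place of $E_1$.
\end{proof}

\begin{pro} \label{occur}
Suppose that $v(\zeta-1)\geq3$, and let $\{i,i'\}=\{1,2\}$. Then
$L=L^{(0)}\oplus\pi L^{(i)}\oplus\pi^2L^{(i')}$ is an $\OG$-lattice whose
vertices are the Sylow $3$-subgroups of $M_i$.
\end{pro}

\begin{proof}
For $q\in Q$ we have $(q-1)L\subseteq\pi^3L_0\subseteq\pi L$. So $L$ is
$G$-stable and $Q$ acts trivially on $\bar L$. Let $R$ be a vertex of $L$. On
$\End_k(\bar L)^R$ the map $\Tr_R^{RQ}$ is multiplication by $|RQ:R|$, and
hence $Q\leq R$. By Proposition \ref{alllattices}, we also have $R\leq M_i$.

Set $E=\End_{\CO Q}(L)$. This is a $G$-stable order in $K\ten D$. Its
projection $E_\xi$ to any factor $\End_K(K\ten W)$ is an order normalised by
$S$. So $E_\xi W$ is an $\CO S$-lattice, and is therefore a scalar multiple of
$W$. It follows that $E_\xi$ stabilises $W$. Hence $E\subseteq D$.

Write $1=\Tr_R^G(a)$ with $a\in E^R$. Then $a$ stabilises both $L$ and $L_0$.
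Its reduction $\bar a\in\bar D$ therefore stabilises the images of $L$ and of
$\pi^{-1}L\cap L_0$ in $\bar L_0$. These images are $\bar L^{(0)}$ and
$\bar L^{(0)}\oplus\bar L^{(i)}$. By Lemma \ref{global}, $\bar a$ commutes with
$Y$, so it stabilises $\bar L^{(i)}$ and lies in $\bar E_i$. As $M_i$ acts
trivially on $\bar E_i$, we get $1=|M_i:R|\,\Tr_{M_i}^G(\bar a)$. Thus
$|M_i:R|$ is prime to $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $P$ be a Sylow $3$-subgroup of $G$, and set $P_i=P\cap M_i$. Since
$G/M_i\cong S$, the group $P_i$ has index $3$ in $P$. The groups $P_1$ and
$P_2$ are not conjugate, because $P_2\not\leq M_1$. Part (a) now follows from
Propositions \ref{sylowanchor}, \ref{alllattices} and \ref{occur}.

For (b), let $G^*$ be the group of pairs $(x,x')\in G\times G$ whose images in
$S\times S$ are of the form $(g,h)$ and $(h,g)$. Let $\tau$ be the
automorphism $(x,x')\mapsto(x',x)$ of $G^*$, and set
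$G'=G^*\rtimes\langle\tau\rangle$. Let $\chi^*$ be the inflation of $\chi$
along the first projection $G^*\to G$, and let $M_i^*$ be the inverse image of
$M_i$ under this projection. Then $\tau$ interchanges $M_1^*$ and $M_2^*$.

Each member of $\IBr(G^*|\chi^*)$ has $1\times QY$ in its kernel, but not
$QY\times1$. So $\IBr(G^*|\chi^*)$ is disjoint from its $\tau$-conjugate. Hence
$\chi'=\Ind_{G^*}^{G'}(\chi^*)$ is irreducible and $(G^*,\chi^*)$ is tight.

By \cite[Proposition 5.7]{KKL}, an anchor of an inflated character maps onto
an anchor of the original character and contains a Sylow $p$-subgroup of the
kernel of the projection. So the anchors of $\chi^*$ are Sylow $3$-subgroups
of $G^*$. By Theorem \ref{criterion}, the anchors of $\chi'$ are Sylow
$3$-subgroups of $G'$.

By the same theorem, every lattice affording $\chi'$ is induced from the
inflation of a lattice affording $\chi$. By Proposition \ref{alllattices}, it
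is relatively projective with respect to $M_1^*$ or $M_2^*$. These two groups
are conjugate in $G'$. Thus a fixed Sylow $3$-subgroup of $M_1^*$ contains a
vertex of every such lattice, and it has index $3$ in an anchor of $\chi'$.
\end{proof}

\end{document}
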